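# Path homology of circulant digraphs with at most five steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Yau computed the path homology of circulant digraphs with three steps $1,a,b$ and admissible modulus. We compute it for all sets of at most five steps, over every field and over $\mathbb Z$. It is exterior on $r$ generators, where $r$ is a Freiman dimension, with exactly two exceptions. The integral homology of each exception contains torsion of every order. The bound five is sharp: a six-step set containing $1$ has nonzero rational homology in every degree.

## 1. Introduction

Let $S$ be a finite set of positive integers with $\gcd S=1$. Put $A=\{0\}\cup S$ and $G=\operatorname{Cay}(\mathbb Z_n,S)$. As in [TY], we always assume that $n$ is *admissible*: reduction modulo $n$ is injective on $A+A$. This holds whenever $n>2\max S$.

We write $H_m(G;\Bbbk)$ for regular path homology [GLMY], where $\Bbbk$ is $\mathbb Z$ or a field $K$, and put $P(t)=\sum_m\dim H_m(G;K)t^m$.

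A *relation* is an equality $a+b=c+d$ in $A$ with $\{a,b\}\ne\{c,d\}$. It has *weight* $a+b$, *binomial* $x_ax_b-x_cx_d$ and *vector* $e_a+e_b-e_c-e_d\in\mathbb Z^A$. Let $I_A$ be the span of the binomials in $K[x]=K[x_a:a\in A]$. Let $L_A$ be the lattice generated by the vectors, and put $\Gamma_A=\mathbb Z^A/L_A$. The *Freiman dimension* of $A$ is
$$r=\operatorname{rank}\Gamma_A-1=|S|-\operatorname{rank}L_A .$$

**Previous results.** Di, Ivanov, Mukoseev and Zhang [DIMZ] developed covering theory for Cayley digraphs. Their Theorem 4.11 gives $P=(1+t)^r$ for sets without relations.

Assuming $1\in S$, Tang and Yau [TY] proved that $P$ is independent of $n>2\max S$. They obtained $P=(1+t)^r$ for all sets with at most three steps, for intervals, for rectangular additive types, and, in characteristic zero, for doubling strings. To my knowledge no classification was known for four or more steps.

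**New results.**

**Theorem A.** *Suppose $|S|\le5$.*

1. *If $S$ is neither $\{3,5,6,7,11\}$ nor $\{4,5,6,8,11\}$, then $H_m(G;\Bbbk)\cong\bigwedge^m\Bbbk^r$ for all $m$. In particular, this holds whenever $1\in S$.*
2. *For the two exceptional sets,*
$$H_0(G;\mathbb Z)\cong H_1(G;\mathbb Z)\cong\mathbb Z,\qquad H_{2j}(G;\mathbb Z)\cong H_{2j+1}(G;\mathbb Z)\cong\mathbb Z/j\quad(j\ge1).$$
*In characteristic $0$, odd characteristic $p$, and characteristic $2$, the series $P(t)$ equals respectively*
$$1+t,\qquad \frac{(1+t)(1+t^{2p+1})}{1-t^{2p}},\qquad\frac{1+t}{1-t^4}.$$

**Theorem B.** *For $S=\{1,3,5,8,9,15\}$, one has $H_m(G;\Bbbk)\cong\Bbbk$ for every $m\ge0$.*

**Theorem C.** *Let $S$ have any size and let $K$ be any field.*

1. *If $K[x]/(I_A)$ is Koszul, then $H_m(G;K)$ is isomorphic to the group homology $H_m(\Gamma_A/\mathbb Ze_0;K)$.*
2. *Suppose multiplication $K[x]_1\otimes I_A\to K[x]_3$ is injective. Let $q=\dim I_A$, and let $\rho$ be the rank over $K$ of the relation vectors. Then*
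$$P(t)=(1+t)^{|S|-\rho}\big/(1-t^2)^{q-\rho}.$$

Theorem C(1) recovers the homology of intervals and rectangular types, because Segre–Veronese rings are Koszul. Theorem C(2) extends the doubling-string theorem of [TY] to every characteristic (see §3).

**Related work.** Quadratic presentations of path cochains appear in [IM] and [TY, §6.2], and [IM] relates Koszulness to magnitude homology. For general digraphs, torsion was observed in [CHY], and the failure of universal coefficients in characteristic 2 was found in [FI].

Two further attributions are from memory and are not used in the proofs. A digraph of infinite homological dimension is credited to Lippner and Horn in [Gr]. The monomial curve with exponents $0,3,5,6,7,11$ appears as a non-Koszul example in [RS].

## 2. An algebraic model

The main device is to treat $0$ on the same footing as the steps. This makes the differential inner.

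Fix any set of relations. Let $I$ be the span of their binomials and $L_I$ the lattice generated by their vectors. Put $B_I=K[x]/(I)$. Choose a basis $q_j$ of $I$ consisting of binomials, with vectors $v_j$. At the point $\mathbf1=(1,\dots,1)$, the quadric $q_j$ vanishes and has gradient $v_j$.

Let $E_I$ be the quadratic dual of $B_I$. It is generated by elements $\xi_a$ of degree one. Writing $\xi(x)=\sum x_a\xi_a$ with central indeterminates $x_a$, its defining relations say that $\xi(x)^2\in I\otimes E_I$. Thus
$$\xi(x)^2=\sum_jq_j(x)z_j\tag{1}$$
for unique $z_j\in E_I$ of degree two.

The element $\Theta=\xi(\mathbf1)$ has square zero. Hence
$$du=\Theta u-(-1)^{|u|}u\Theta$$
is a differential. Let $h_I(t)$ be the Poincaré series of $H^*(E_I,d)$. Polarizing (1), and commuting $\xi(x)$ with its square, gives
$$d\xi(c)=\sum_j\langle v_j,c\rangle z_j\qquad(c\in K^A),\tag{2}$$
$$\sum_{a,j}x_aq_j(x)\,(\xi_az_j-z_j\xi_a)=0.\tag{3}$$

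Write $E=E_{I_A}$. Its defining relations are
$$R_c:=\sum_{a+b=c}\xi_a\xi_b=0\qquad(c\in A+A),$$
where the sum is over ordered pairs in $A$. For $\Bbbk=\mathbb Z$, let $E$ denote the subring of the rational algebra generated by the $\xi_a$.

**Proposition 1.** *There is a complex $C$ of finitely generated free $\Bbbk$-modules with $H_*(C)\cong H_*(G;\Bbbk)$ whose dual $C^\vee$ satisfies*
$$H^m(E)\cong H^m(C^\vee)\oplus H^{m-1}(C^\vee).$$
*In particular, $h_{I_A}=(1+t)P$. If $h_{I_A}$ and the Hilbert series of $E$ are independent of the field, then $H_*(G;\mathbb Z)$ is free.*

*Proof.* We first follow [TY, §4], allowing $1\notin S$ and integer coefficients. Put
$$\mathcal A=\Bbbk\langle\xi_s:s\in S\rangle/(R_c:c\in(S+S)\setminus S),\qquad C_m=\operatorname{Hom}(\mathcal A_m,\Bbbk).$$
Write a path as an initial vertex followed by a word of steps. A combination of words lies in $C_m$ exactly when its forbidden faces cancel. So the path complex of $\operatorname{Cay}(\mathbb Z,S)$ is $F=\Bbbk[T^{\pm1}]\otimes C$ as a module, where $T$ is translation by $1$. By admissibility, $F/(T^n-1)F$ is the path complex of $G$. Give $C$ the differential of $F/(T-1)F$.

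For $s\in S$, inserting the step $s$ in all positions with alternating signs is a $\Bbbk[T^{\pm1}]$-linear null-homotopy of $T^s-1$ [TY, Lemma 4.1]. The null-homotopic scalars form an ideal. It contains $T-1$ because $\gcd S=1$. Hence, for every $j\ge1$, the quotient $F/(T^j-1)F$ is quasi-isomorphic to the cone of a null-homotopic map. Its homology is $H_m(F)\oplus H_{m-1}(F)$. Taking $j=1$ and $j=n$ gives $H_*(C)\cong H_*(G;\Bbbk)$.

Over a field, $C^\vee=\mathcal A$. Dualizing the boundary formula shows that its differential is the graded derivation with
$$\delta\xi_s=\theta\xi_s+\xi_s\theta-\sum_{a,b\in S,\ a+b=s}\xi_a\xi_b,\qquad\theta=\sum_{s\in S}\xi_s .$$
Adjoin an element $\Theta$ subject to $\Theta^2=0$ and $\Theta u-(-1)^{|u|}u\Theta=\delta u$. Since $\delta^2=0$, the resulting algebra is $\mathcal A\oplus\mathcal A\Theta$.

Put $\xi_0=\Theta-\theta$. The commutation rule for $u=\xi_s$ becomes $R_s=0$. The equation $\Theta^2=\sum_cR_c=0$ then becomes $R_0=0$. Therefore $E=\mathcal A\oplus\mathcal A\Theta$, and $d(u+u'\Theta)=\delta u+(\delta u')\Theta$.

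Over $\mathbb Z$, the complex $C^\vee$ is $\mathcal A$ modulo torsion. The rational decomposition restricts to the subrings generated by the $\xi_a$, which gives the same conclusion.

Finally, if the Hilbert series is independent of the field, then $\mathcal A$ is free over $\mathbb Z$. Thus $C$ commutes with change of coefficients, and the last assertion follows from the universal coefficient theorem. ∎

The complex $(E,d)$ depends only on the relations. We may therefore replace $A$ by its image under any invertible affine map of $\mathbb Q$. The two exceptional sets are exchanged by $a\mapsto11-a$.

## 3. General computations and the proofs of Theorems B and C

**Lemma 2.** *If $B_I$ is Koszul, then $H^*(E_I)\cong H^*(\mathbb Z^A/L_I;K)$ as graded vector spaces.*

*Proof.* Write $B=B_I$. A Koszul algebra has the bimodule resolution $B\otimes(E_I)_m^*\otimes B$ (see [BG]), with differential induced by
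$$1\otimes w_1\cdots w_m\otimes1\mapsto w_1\otimes w_2\cdots w_m\otimes1+(-1)^m\,1\otimes w_1\cdots w_{m-1}\otimes w_m .$$
Let $K_{\mathbf1}$ be the module on which every $x_a$ acts as $1$. Tensor the resolution with $K_{\mathbf1}$ and apply $\operatorname{Hom}_B(-,K_{\mathbf1})$. The result is $(E_I,d)$, which therefore computes $\operatorname{Ext}_B(K_{\mathbf1},K_{\mathbf1})$. Inverting the $x_a$ does not change this Ext, and turns $B$ into the group algebra of $\mathbb Z^A/L_I$. ∎

A *linear syzygy* is an identity $\sum c_{aj}x_aq_j=0$ with $c_{aj}\in K$. It splits into syzygies that are homogeneous for the weight, where $x_a$ has weight $a$. In a homogeneous syzygy each $q_j$ occurs with at most one variable. Taking the gradient at $\mathbf1$ gives:

> **(G)** The coefficients of a homogeneous linear syzygy form a linear dependence among the $v_j$ over $K$.

**Lemma 3.** *Suppose $I$ has no nonzero linear syzygy. Then $E_I$ is the Clifford algebra of the form $\sum q_jz_j$ over the polynomial ring $K[z_j]$. If $q=\dim I$ and the $v_j$ have rank $\rho$ over $K$, then*
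$$h_I=(1+t)^{|A|-\rho}/(1-t^2)^{q-\rho}.$$

*Proof.* By (3), the $z_j$ are central, so $E_I$ satisfies the Clifford relations. Conversely, the Clifford algebra is generated by the $\xi_a$ and satisfies (1). So the two algebras coincide.

Choose bases $\eta_i$ of the span of the $\xi_a$ and $w_i$ of the span of the $z_j$ so that (2) reads $d\eta_i=w_i$ for $i\le\rho$ and $d\eta_i=0$ otherwise. The ordered square-free monomials in the $\eta_i$ form a basis over $K[w_1,\dots,w_q]$. As a complex, $E_I$ is thus the tensor product of:

- $\rho$ factors $\bigwedge(\eta_i)\otimes K[w_i]$, each with cohomology $K$;
- $|A|-\rho$ exterior factors and $q-\rho$ polynomial factors with zero differential. ∎

Since $\Gamma_A\cong\mathbb Ze_0\oplus\Gamma_A/\mathbb Ze_0$, Proposition 1 and Lemmas 2 and 3 prove **Theorem C**.

For doubling strings, the only relations are $0+2s=s+s$. Their vectors are independent over every field, by triangularity. So (G) and Theorem C(2) give $P=(1+t)^r$ in every characteristic.

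**Proof of Theorem B.** The relations of $A=\{0,1,3,5,8,9,15\}$ are
$$1+5=3+3,\qquad 0+8=3+5,\qquad 0+9=1+8,$$
$$1+9=5+5,\qquad 1+15=8+8,\qquad 3+15=9+9.$$
Let $\varphi:A\to K$ respect them, with $\varphi(0)=0$, $\varphi(1)=a$ and $\varphi(3)=a+b$. Four of the relations give
$$\varphi(5)=a+2b,\quad\varphi(9)=a+4b,\quad\varphi(15)=a+7b,\quad\varphi(8)=4b.$$
Each of the other two says $b=2a$. Hence $q=6$ and $\rho=5$ over every field.

Index the vectors by weight. Their unique dependence, up to a scalar, is
$$v_6+v_9+v_{10}+v_{18}=v_8+v_{16}.$$
By (G), a nonzero syzygy of weight $\sigma$ would involve all six binomials. Then $\sigma-8,\sigma-9,\sigma-10\in A$, but $A$ contains no three consecutive integers.

Theorem C(2) now gives $P=(1+t)/(1-t^2)=1/(1-t)$. The Hilbert series of the Clifford algebra is independent of $K$, so Proposition 1 gives the integral statement. ∎

The next lemma does not require Koszulness.

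**Lemma 4.** *Let $I=I'\oplus Kf$, where $f$ is the binomial of a relation whose vector is not in the $K$-span of the vectors of $I'$. Then $h_I=h_{I'}/(1+t)$, and the Hilbert series of $E_I$ is that of $E_{I'}$ divided by $1-t^2$.*

*Proof.* Add $f$ to a binomial basis of $I'$, and let $z$ be its coefficient in (1). Then $E_{I'}=E_I/(z)$. By (G), no linear syzygy involves $f$. So $z$ is central by (3).

We claim that $z$ is not a zero divisor. By Lemma 3, in $E_{Kf}$ we have $\xi(x)^2=f(x)w$, with $w$ central and not a zero divisor. The rule $\xi_a\mapsto\xi_a\otimes1+1\otimes\xi_a$ defines a homomorphism from $E_I$ to the graded tensor product $E_I\otimes E_{Kf}$. It is injective, because the augmentation of the second factor gives a left inverse. It sends $z$ to $z\otimes1+1\otimes w$. Considering components of highest degree in the second factor shows that this element is not a zero divisor. This proves the claim.

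By (2), $z=d\eta$ for some $\eta$ of degree one. Thus multiplication by $z$ is null-homotopic. The exact sequence $0\to E_I\xrightarrow{z}E_I\to E_{I'}\to0$ therefore gives exact sequences
$$0\to H^m(E_I)\to H^m(E_{I'})\to H^{m-1}(E_I)\to0 .$$
Both assertions follow. ∎

## 4. Reduction to a combinatorial statement

**Lemma 5.** *If $|A|=6$, then $\Gamma_A$ is torsion-free.*

*Proof.* Let $\rho=\operatorname{rank}L_A\le4$, and suppose the torsion subgroup has order $N\ge2$. The zero set of $I_A$ in $(\mathbb C^*)^A$ is $\operatorname{Hom}(\Gamma_A,\mathbb C^*)$. Its $N$ components are translates of one another. They give subvarieties of $\mathbb P^5$ of codimension $\rho$ and a common degree $D$.

Each of these is an irreducible component of the intersection of $\rho$ binomial quadrics with independent vectors. Bézout's inequality therefore gives $ND\le2^\rho$.

The identity component $X$ contains the curve $(\tau^a)_{a\in A}$, so it is nondegenerate. A nondegenerate variety has $D\ge\rho+1$, and in case of equality it is cut out by quadrics [EH]. This excludes $\rho\le2$. If $\rho=3$, then $D=4$, so $X$ is cut out by quadrics. But quadrics vanishing on the curve lie in $I_A$ and hence vanish on all $N$ components, a contradiction.

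Thus $\rho=4$, the variety $X$ is the curve, and $D=\max A\le8$. Split $A$ into $\nu\le4$ maximal runs of consecutive integers. The class $\varepsilon=e_{a+1}-e_a$ in $\Gamma_A$ is the same for all consecutive pairs. The map $e_a\mapsto a$ sends it to $1$, so $\Gamma_A\cong\mathbb Z\oplus\Gamma_A/\mathbb Z\varepsilon$.

The quotient $\Gamma_A/\mathbb Z\varepsilon$ has one generator for each run, say $u_1,\dots,u_\nu$ from left to right. Put $g_i=u_{i+1}-u_i$. Consider a relation $a+d=b+c$ with $a<b\le c<d$, lying in runs $i\le j\le k\le l$.

If $i=j$, then $d-c$ and all smaller positive integers are differences within one run. Hence the relations $g_k=\dots=g_{l-1}=0$ hold, and they imply the given one. The case $k=l$ is symmetric. So the quotient is presented by some equations $g_i=0$, together with relations having $i<j\le k<l$.

For $\nu\le3$, the only possible relation of the latter kind is $g_1=g_2$. For $\nu=4$, all three gaps between runs equal $2$. Then $g_1=g_2=g_3$, and any further relation is trivial or says $g_1=0$. In each case the quotient is torsion-free, a contradiction. ∎

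Call $A$ *tame* if all its relations follow by transitivity from:

- a set of relations, possibly empty, whose algebra $B_I$ is Koszul over every field; and
- further relations whose vectors are linearly independent modulo $\mathbb QL_I$.

**Proposition 6.** *Every six-element subset of $\mathbb Q$ is tame or is affinely equivalent to $\{0,3,5,6,7,11\}$.*

This is proved in §§5–6.

**Proof of Theorem A(1).** Adding to $A$ an integer larger than $2\max A$ creates no relation. It tensors $E$ with an exterior algebra on one closed generator and raises $r$ by one. The enlarged set is not exceptional, because every element of the exceptional set occurs in a relation. So we may assume that $|A|=6$ and that $A$ is tame.

By Lemma 5, $L_A$ is a direct summand of $\mathbb Z^A$. It is the direct sum of $L_I$ and the free group on the further vectors. Hence $\mathbb Z^A/L_I$ is free, and the further vectors remain independent modulo $L_I$ over every field. Lemma 2, followed by repeated use of Lemma 4, gives $h_{I_A}=(1+t)^{r+1}$.

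The algebra $B_I$ has a basis of equivalence classes of monomials, independent of $K$. By Koszul duality and Lemma 4, the Hilbert series of $E$ is also independent of $K$. Proposition 1 completes the proof. ∎

## 5. Two sources of tame sets

We use the following standard facts; see [CDR] and [EH].

- An algebra defined by a Gröbner basis of quadrics is Koszul.
- The coordinate ring of a rational normal scroll, or of a cone over one, is Koszul. In particular it is defined by quadrics.
- If $R$ is Koszul and an ideal $J$ generated by quadrics has a linear resolution over $R$, then $R/J$ is Koszul.

### 5.1. Scrolls

Fix $e>0$ and split $A$ into maximal progressions $U_i=\{a_i+je:0\le j\le k_i\}$, called *runs*. The sets $U_i+U_j$ with $i\le j$ are called *blocks*.

An *overlap* is a pair of differently indexed blocks $U_i+U_j$ and $U_k+U_l$ that meet. Its *size* is the cardinality of their intersection. Its *direction* is $[i]+[j]-[k]-[l]$ in the free abelian group on the runs.

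**Lemma 7.** *The set $A$ is tame if it has at most one overlap. It is also tame if it has exactly two overlaps, their directions are not proportional, and one of them has size $1$.*

*Proof.* The argument follows the method of [CHTV]. The map $x_{a_i+je}\mapsto u_i\sigma^{k_i-j}\tau^j$ has as its image a scroll ring $R\subset K[\sigma,\tau,u_1,u_2,\dots]$, graded by degree in the $u_i$. This ring is Koszul, and it is defined by the relations within single blocks.

The relations from an overlap of size $b+1$ map to $F\sigma^{b-m}\tau^m$ for $0\le m\le b$, where $F$ is one nonzero binomial. So the ideal $J\subset R$ that they generate is isomorphic, up to a shift, to
$$M=\sum_{m=0}^bR\,\sigma^{b-m}\tau^m .$$

Filter $M$ by adding these generators in order. The first quotient is $R$. Every later quotient is $R/\mathfrak p$, where $\mathfrak p$ is generated by the variables divisible by $\sigma$. Indeed, such a variable times the $m$-th generator equals the next variable of its run times the $(m-1)$-st generator. Conversely, comparing powers of $\sigma$ shows that the annihilator lies in $\mathfrak p$.

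The ring $R/\mathfrak p=K[u_i\tau^{k_i}]$ is a polynomial ring. If a linear form $\ell$ is regular on an $R$-module $N$, then $\operatorname{Tor}^R_i(N,K)$ embeds in $\operatorname{Tor}^R_i(N/\ell N,K)$, because $\ell$ acts as zero on Tor. Iterating embeds $\operatorname{Tor}^R_i(R/\mathfrak p,K)$ in $\operatorname{Tor}^R_i(K,K)$, which is concentrated in degree $i$.

Thus $R/\mathfrak p$, $M$ and $J$ have linear resolutions, and $R/J$ is Koszul. A second overlap of size $1$ adds a single relation. Projecting onto the free abelian group on the runs shows that its vector is independent of the previous ones. ∎

### 5.2. Twelve particular sets

**Lemma 8.** *For each set in the two tables below, $B=K[x]/(I_A)$ is Koszul over every field.*

*Proof.* Order $A$ by a priority list. Call a pair *standard* if, among all pairs with its sum, it contains the element of highest priority. Call a triple standard if all its subpairs are standard. Repetitions are allowed.

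Use the reverse lexicographic order in which higher priority means a smaller variable. The nonstandard pairs are the leading monomials of $I_A$, so the standard triples span $B_3$. If their number is at most $\dim B_3$, all cubic S-polynomials reduce to zero. Buchberger's criterion then gives a Gröbner basis of quadrics. Note that $\dim B_3\ge|3A|$, where $3A=A+A+A$.

In the tables, $13$ denotes the pair $\{1,3\}$, and similarly for triples. Brackets denote integer intervals. Each priority list may be completed arbitrarily.

In the first table the priority list starts with $0,\max A$, so every pair containing one of these is standard. Let $N$ be the set of other standard pairs. There are $16+2|N|$ standard triples containing $0$ or $\max A$. The only other standard triple is $256$, in the last row.

| $A$ | next priorities | $N$ | standard triples | $3A$ |
|---|---|---|---|---|
| 0,1,2,3,5,7 | 1 | 13, 15 | 20 | [0,17], 19, 21 |
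| 0,1,2,3,5,8 | 1 | 13, 15, 25 | 22 | [0,19], 21, 24 |
| 0,1,2,3,6,9 | 1 | 13, 16, 23, 26 | 24 | [0,21], 24, 27 |
| 0,2,3,4,5,7 | 2, 3 | 24, 35 | 20 | 0, [2,19], 21 |
| 0,2,3,4,5,8 | 4 | 24, 34, 45 | 22 | 0, [2,21], 24 |
| 0,3,4,5,6,9 | 3, 6 | 34, 35, 46, 56 | 24 | 0, [3,24], 27 |
| 0,2,3,4,6,9 | 2 | 23, 26, 34, 46 | 24 | 0, [2,22], 24, 27 |
| 0,2,4,5,6,10 | 2 | 25, 26, 45, 56 | 25 | 0, 2, [4,22], [24,26], 30 |

In every row the count equals $\lvert 3A\rvert$.

In the second table, exactly $|A+A|$ standard triples contain the element of first priority. We list the standard pairs and triples that avoid it.

| $A$ | priorities | pairs | triples | total | $3A$ |
|---|---|---|---|---|---|
| 0,1,2,4,5,6 | 0, 2, 6 | 12, 25, 26, 45, 46, 56, 66 | 256, 456, 266, 466, 566, 666 | 13+6 | [0,18] |
| 0,1,2,4,5,7 | 5, 0, 7 | 00, 01, 02, 04, 12, 17, 47, 77 | 000, 001, 002, 004, 012, 177, 477, 777 | 14+8 | [0,19], 21 |
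| 0,1,2,4,6,7 | 6, 0 | 00, 01, 02, 04, 12, 14, 27, 47, 77 | 000, 001, 002, 004, 012, 014, 277, 477, 777 | 15+9 | [0,21] |
| 0,2,3,4,6,7 | 6, 4 | 00, 02, 03, 04, 23, 34, 47, 77 | 000, 002, 003, 004, 023, 034, 477, 777 | 14+8 | 0, [2,21] |

The totals exceed $|3A|$ by $0,1,2,1$. This excess is accounted for by the triples $555$ in row 2, $466$ and $666$ in row 3, and $666$ in row 4. No relation applies to any subpair of these triples. Each has the same sum as another triple, namely $177$, $277$, $477$ and $477$ respectively. So each contributes an additional dimension to $B_3$. ∎

## 6. Proof of Proposition 6

Let $\mu$ be the largest number of times that a positive difference occurs in $A$. A difference occurring $\mu$ times splits $A$ into $6-\mu$ runs.

### 6.1. The case $\mu\ge4$

With one run there is no overlap. With two runs, normalize them to $[0,k]$ and $y+[0,l]$, where $k+l=4$ and $k\ge l$. The blocks are $[0,2k]$, $y+[0,4]$ and $2y+[0,2l]$.

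If $y\notin\mathbb Z$, only the first and third blocks can meet. If $y\in\mathbb Z$, reflect so that $y\ge k+2$. Then only the first two can meet, unless $k=2$ and $y=4$. That set is $\{0,1,2,4,5,6\}$. So Lemma 7 or Lemma 8 applies.

### 6.2. The case $\mu=3$

Choose a difference occurring three times whose longest run is as long as possible. The run sizes are $(4,1,1)$, $(3,2,1)$ or $(2,2,2)$.

In the first two cases, overlaps will correspond to integer values of the six forms
$$y,\quad z,\quad y-z,\quad y+z,\quad 2y-z,\quad 2z-y,$$
and different forms give non-proportional directions. A star marks overlaps of size greater than $1$. By Lemma 7, we need only examine parameters satisfying at least three conditions, or two starred conditions.

Any three of these forms, except the last three, include a pair with determinant $\pm1$. Such a triple of conditions therefore forces $y,z\in\mathbb Z$.

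**Run sizes $(4,1,1)$.** Normalize $e=2$ and $A=\{-3,-1,1,3,y,z\}$. Distinctness and maximality of the runs give $y,z\notin\{\pm1,\pm3,\pm5\}$ and $y-z\notin\{0,\pm2\}$. The blocks are
$$\{0,\pm2,\pm4,\pm6\},\quad y+\{\pm1,\pm3\},\quad z+\{\pm1,\pm3\},\quad\{2y\},\quad\{y+z\},\quad\{2z\}.$$
There is exactly one overlap for each of the following conditions that holds:

- (a) $|y|\in\{0,2,7^*,9\}$;
- (b) $|z|\in\{0,2,7^*,9\}$;
- (c) $|y-z|\in\{4^*,6\}$;
- (d) $|y+z|\in\{0,2,4,6\}$;
- (e) $|2y-z|\in\{1,3\}$;
- (f) $|2z-y|\in\{1,3\}$.

We work up to interchanging $y,z$ and changing both signs. Two starred conditions give $(y,z)=(7,-7)$ or $(7,11)$. Three conditions arise as follows.

- *Both odd, of the same sign.* Take $7\le y\le z-4$. Only (a), (c), (e) can hold. They give $(7,11)$, $(7,13)$, $(9,15)$.
- *Both odd, of opposite signs.* Only (a), (b), (d) can hold. They give $(7,-7)$, $(9,-7)$, $(9,-9)$.
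- *$y$ even and $z$ odd.* Only (a), (b), (e) can hold. They give $(2,7)$.
- *Both even.* Conditions (e) and (f) fail. If (a) and (b) hold, we get $(2,-2)$. Otherwise we may assume (a), (c), (d), which give $(0,4)$, $(0,6)$, $(2,-4)$.
- *Not both integers.* Then (e) and (f) hold. They give $(\frac13,-\frac13)$, $(\frac73,\frac53)$, $(\frac53,\frac13)$.

Up to affine equivalence, the resulting sets are the following.

| $(y,z)$ | $A$ |
|---|---|
| $(7,11)$ | 0,1,2,3,5,7 |
| $(7,13)$ | 0,1,2,3,5,8 |
| $(9,15)$, $(\frac73,\frac53)$ | 0,1,2,3,6,9 |
| $(7,-7)$ | 0,2,3,4,5,7 |
| $(9,-7)$ | 0,2,3,4,5,8 |
| $(9,-9)$, $(\frac13,-\frac13)$ | 0,3,4,5,6,9 |
| $(0,6)$, $(\frac53,\frac13)$ | 0,2,3,4,6,9 |
| $(2,7)$ | 0,2,4,5,6,10 |
| $(2,-2)$ | 0,1,2,4,5,6 |
| $(2,-4)$ | 0,1,2,4,6,7 |
| $(0,4)$ | 0,2,3,4,6,7 |

All are covered by Lemma 8.

**Run sizes $(3,2,1)$.** By the choice of difference, $A$ contains no four-term progression. Normalize $e=2$ and $A=\{-2,0,2,y-1,y+1,z\}$. Then
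$$|y|\notin\{0,1,2,3,5\},\qquad|z|\notin\{0,2,4\},\qquad|y-z|\notin\{1,3\}.$$
The blocks are
$$\{0,\pm2,\pm4\},\quad y+\{\pm1,\pm3\},\quad 2y+\{0,\pm2\},\quad z+\{0,\pm2\},\quad y+z+\{\pm1\},\quad\{2z\}.$$
There is exactly one overlap for each of the following conditions that holds:

- (a) $|y|=7$;
- (b) $|z|\in\{1,6\}$;
- (c) $|y-z|\in\{0,5\}$;
- (d) $|y+z|\in\{1^*,3^*,5\}$;
- (e) $|2y-z|\in\{0^*,2^*,4\}$;
- (f) $|2z-y|\in\{1,3\}$.

First let $y,z$ be integers. Conditions (d) and (e) together would force $|y|\le3$, so two stars are impossible. We look for three conditions, up to sign.

- *$y$ odd and $z$ even.* Take $y\ge7$, and note that $|z|\ge6$ and $|y-z|\ge5$. If $z<0$, only (a), (b), (d) can hold, giving $(7,-6)$. If $0<z<y$, only (b), (c), (f) can hold, giving $(11,6)$. Both of these sets contain four-term progressions. If $z>y$, only (a), (c), (e) can hold, giving $(7,12)$.
- *$y$ even and $z$ odd.* Only (b), (c), (d) can hold, giving $(-4,1)$.
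- *Both odd.* Conditions (d) and (e) fail. Since $|y|\ge7$, conditions (b), (c), (f) are pairwise incompatible.
- *Both even.* Only (b), (c), (e) can hold, and they cannot all hold.

The parameters $(7,12)$ and $(-4,1)$ both give sets equivalent to $\{0,1,2,4,5,7\}$.

If $y,z$ are not both integers, then (d) and (e) must hold. Put $g=y+z$ and $h=2y-z$, and change signs so that $g>0$. Then $3\nmid g+h$. Moreover, either $|g-h|\le3$, which is (f), or both conditions are starred. The set $\frac32A$ consists of $0,\pm3$ and the three points $(g+h\pm3)/2$ and $g-h/2$. The possibilities are:

| $(g,h)$ | (1,0) | (1,−2) | (1,4) | (3,2) | (3,4) | (5,2) | (3,−2) |
|---|---|---|---|---|---|---|---|
| points | −1,1,2 | −2,1,2 | −1,1,4 | 1,2,4 | 1,2,5 | 2,4,5 | −1,2,4 |

The first six sets contain four-term progressions. The last is again equivalent to $\{0,1,2,4,5,7\}$, which is covered by Lemma 8.

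**Run sizes $(2,2,2)$.** Normalize the runs to $\{y_i,y_i+1\}$ for $i=1,2,3$. Two blocks meet exactly when their initial points differ by $0$, $\pm1$ or $\pm2$. Maximality of the runs and the absence of four-term progressions give $|y_i-y_j|\notin\{0,\frac12,1,2\}$.

So overlaps correspond to the indices $k$ for which
$$w_k=2y_k-y_i-y_j\in\{0,\pm1,\pm2\},\qquad\{i,j,k\}=\{1,2,3\}.$$
If $w_k\in\{0,1\}$, then $y_i,\,y_k,\,y_j+w_k$ is a progression. Its difference occurs a third time, between $y_i+1$ and $y_k+1$. This contradicts the choice of difference. Reflection excludes $w_k=-1$.

The $w_k$ are thus nonzero. They are also distinct and sum to zero, so at most one equals $\pm2$. Lemma 7 applies.

### 6.3. The case $\mu\le2$

We show that, unless $A$ is exceptional, all relations follow by transitivity from relations with independent vectors. Then $A$ is tame with $I=0$.

A relation is either a *progression* $a+b=2c$, with centre $c$, or a *parallelogram* $a+b=c+d$ on four distinct points. Its *sides* are the pairs consisting of one point from each side of the equation. A progression has two sides. A parallelogram has four sides and two *diagonals*.

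Since $\mu\le2$, a pair has at most one partner with the same difference. So it is a side of at most one relation. Let $\alpha$ and $\beta$ be the numbers of progressions and parallelograms.

If $A$ is symmetric about a point, its three parallelograms use twelve sides. The remaining three pairs have distinct differences, so there are no other relations. Two of the parallelograms are independent and imply the third. From now on, assume that $A$ is not symmetric.

**Step 1: $\alpha+2\beta\le6$.** Write $A=\{a_0<\dots<a_5\}$. If the bound fails, all fourteen pairs other than $\{a_0,a_5\}$ have partners. Considering the largest of their differences gives $a_4-a_0=a_5-a_1$, that is, $a_1-a_0=a_5-a_4$.

Considering the largest remaining difference shows that two of $a_3-a_0$, $a_4-a_1$, $a_5-a_2$ coincide. If $a_4-a_1$ is one of the two, then the difference $a_1-a_0$ occurs three times. Otherwise $A$ is symmetric. Both are excluded.

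**Step 2: the case $\beta\ge2$.** Two parallelograms sharing three points would share a side. So two parallelograms share exactly two points. This pair cannot be a side of both, and it cannot be a diagonal of both because $A$ is not symmetric. Hence we may normalize $A=\{\pm1,\pm c,p\pm1\}$.

The seven pairs not used as sides by these two parallelograms are $\{c,-c\}$, the four pairs $\{\pm c,p\pm1\}$, and $\{1,p-1\}$, $\{-1,p+1\}$. They contain only one four-cycle, and it is a parallelogram only if $p=0$. So $\beta=2$ and $\alpha\le2$.

A progression with sides among these pairs imposes one of the equations
$$\pm c=p,\qquad\pm3c=p\pm1,\qquad p=\pm1,\qquad\pm c=2p\pm3 .$$
Different progressions give different lines in the $(c,p)$-plane. Two distinct lines through the given point $(c,p)$ are transverse. So all the relation vectors are independent.

**Step 3: the case $\beta=0$.** The progressions have distinct centres. Suppose a function $\varphi:A\to\mathbb Q$ respects them and vanishes off the centres. If $\varphi\neq0$, the rightmost point maximizing $|\varphi|$ is a centre. The right end of its progression then also maximizes $|\varphi|$, which is absurd. So the square submatrix of relation vectors indexed by the centres is nonsingular.

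**Step 4: the case $\beta=1$.** Translate the parallelogram to $W=\{\pm u,\pm v\}$, and call the other two points $x,y$. Choose one progression at each centre. Together with the parallelogram, these imply all relations.

A progression centred at $w\in W$ has its ends in $\{-w,x,y\}$. Hence there is at most one chosen progression of each of the following five types:
$$T_x:\ x=3w,\qquad T_y:\ y=3w',\qquad M:\ x+y=2w'',$$
$$C_x:\ 2x=w_1+w_2\ \text{ or }\ 2x=y+w_1,\qquad C_y:\ 2y=w_3+w_4\ \text{ or }\ 2y=x+w_3 .$$
All the $w$'s lie in $W$. The centres $w,w',w''$ are distinct. Also $w'\ne-w$, because $\{w,-w\}$ is a side at most once.

Regard these as linear equations in four indeterminates $u,v,x,y$. It suffices to show that they are independent unless $A$ is exceptional.

*Any set of at most three is independent.* Only $T_x,C_x$, or $T_y,C_y$, can have proportional $(x,y)$-parts. Even then the equations are not proportional, because $6w\ne w_1+w_2$ formally.

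In a dependent triple, two equations therefore express $x,y$ as linear forms in $u,v$, and the third then holds identically. Give such forms the $\ell^1$-norm, so that $W$ is the vertex set of the unit ball. Up to interchanging $x,y$, there are three possibilities.

- The triple contains $T_x$ and $T_y$. Then $x+y$, $2x$ and $2y$ have norm $6$, while $2x-y$ and $2y-x$ have norm $9$. No third equation holds.
- It contains $T_x$ and two of $M,C_x,C_y$. These give respectively $y=2w''-3w$ of norm $5$, $y=6w-w_1$ of norm at least $5$, and $\|y\|\le2$. The first two together would give $9w=2w''+w_1$. So no two are compatible.
- It consists of $M,C_x,C_y$. The last two give $\|x\|,\|y\|\le1$. Since $w''$ is a vertex of the ball, $M$ forces $x=y$, a contradiction.

*Four progressions force the exceptional set.* The two extreme points of $A$ are not centres. So it remains to treat the case of exactly four chosen progressions, one at each non-extreme point. We return to the numerical values. Up to interchanging $x,y$, the missing type is $M$, $C_y$ or $T_y$.

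- *$M$ is missing.* One of $w,w'$ has maximal absolute value in $W$. Then $x$ or $y$ is extreme, although both are centres.
- *$C_y$ is missing.* Since $x$ is not extreme, $|w|<|w'|$. Now $3w+3w'=2w''$ with $w''\in\{-w,-w'\}$ forces $w=-\frac35w'$. Then $x=-\frac95w'$ is extreme after all.
- *$T_y$ is missing.* The extreme points lie in $W$; call them $\pm u$. Then $w''=-w$. Scale so that $w=1$. This gives $x=3$ and $y=-5$, and we may take $u>5$. The progression centred at $3$ must end at $u$, so $6-u\in\{1,-1,-5\}$. The progression centred at $-5$ must start at $-u$, so $u-10\in\{-1,1,3\}$. Hence $u=11$.

In the last case $A=\{-11,-5,-1,1,3,11\}$, which is affinely equivalent to $\{0,3,5,6,7,11\}$. This proves Proposition 6. ∎

## 7. The exceptional set: proof of Theorem A(2)

Let $A=\{0,3,5,6,7,11\}$. It has five relations. We index their binomials by $s\in S$, so that $q_s$ has weight $17-s$:
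$$q_{11}=x_3^2-x_0x_6,\qquad q_3=x_7^2-x_3x_{11},\qquad q_7=x_5^2-x_3x_7,$$
$$q_5=x_6^2-x_5x_7,\qquad q_6=x_0x_{11}-x_5x_6 .$$

**Linear syzygies.** The product $x_aq_s$ has weight $17+a-s$. No positive difference occurs more than twice in $A$. So each weight other than $17$ contains at most two such products, and they are not proportional.

In weight $17$, the five products $x_sq_s$ are the consecutive differences around a cycle of five distinct monomials. Thus, over every field, the linear syzygies are spanned by
$$\sum_sx_sq_s=0.\tag{4}$$

**The algebra.** By (3) and (4), there is an element $y\in E$ of degree three with
$$\xi_az_s-z_s\xi_a=\delta_{as}\,y.\tag{5}$$
For each $a\in A$, choose $s\ne a$ in $S$ such that $a+s$ has a unique representation as a sum. One can take $s=3$ for $a=0,5,6$, take $s=5$ for $a=3,11$, and take $s=6$ for $a=7$. Then $\xi_a$ anticommutes with $\xi_s$ and commutes with $z_s$. Hence it anticommutes with $y$.

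Since $y$ is cubic and the $z_s$ are quadratic in the $\xi_a$, it follows that $y^2=-y^2$ and that $y$ commutes with every $z_s$. By (5), $z_s$ then commutes with every $\xi_a^2$ and every $\xi_a\xi_b+\xi_b\xi_a$. We have shown
$$y\xi_a=-\xi_ay,\qquad yz_s=z_sy,\qquad z_sz_{s'}=z_{s'}z_s,\qquad2y^2=0.\tag{6}$$

Equations (1), (5) and (6) present $E$. Use them to rewrite words in the form
$$\xi_{a_1}\cdots\xi_{a_k}\prod_sz_s^{m_s}\;y^l,\qquad a_1<\dots<a_k,\tag{7}$$
where $l\le1$ unless the characteristic is $2$. All ambiguities resolve:

- The discrepancy on $\xi_c\xi_b\xi_a$, for $c\ge b\ge a$, is up to sign the coefficient of $x_ax_bx_c$ in the left side of (3). It vanishes by (4) and (5).
- The ambiguities of shapes $z\xi\xi$ and $zz\xi$ resolve because $y$ anticommutes with the $\xi_a$ and commutes with the $z_s$.
- The discrepancy on $yz_s\xi_s$ is $2y^2=0$.
- The remaining ambiguities involve only commutation signs and, outside characteristic $2$, the rule $y^2=0$.

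By the diamond lemma [Be], the monomials (7) form a basis. The rewriting rules have integer coefficients. So those with $l\le1$ also form a basis of the integral form of $E$ defined in §2.

**The differential.** We have (2), together with $dz_s=y$ and $dy=0$. The generators therefore span a complex $\mathbb Z^6\to\mathbb Z^5\to\mathbb Z$.

The first map has rank $4$, because the four progressions have distinct centres (see Step 3 of §6.3). Its cokernel is torsion-free by Lemma 5. So its image is the kernel of the second map. We can thus choose integral bases $\eta_1,\dots,\eta_6$ and $w_1,\dots,w_4,w$ with
$$d\eta_i=w_i\ \ (i\le4),\qquad d\eta_5=d\eta_6=0,\qquad dw=y.$$

Let $D$ be the subalgebra generated by $w$ and $y$. It is $K[w,y]$ in characteristic $2$, and $\Bbbk[w,y]/(y^2)$ otherwise. Its differential is
$$d(w^jy^l)=j\,w^{j-1}y^{l+1}.$$

Filter $E$ by the number of letters $\xi,z,y$. The filtration is finite in each degree and is preserved by $d$. By (7), the associated graded complex is
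$$\bigotimes_{i=1}^4\Big({\textstyle\bigwedge}(\eta_i)\otimes\Bbbk[w_i]\Big)\otimes{\textstyle\bigwedge}(\eta_5,\eta_6)\otimes D.$$
Each of the first four factors is homotopy equivalent to $\Bbbk$. Hence the inclusion of the subcomplex
$$D\oplus\eta_5D\oplus\eta_6D\oplus\eta_5\eta_6D\subset E$$
is a quasi-isomorphism.

**Over a field.** Proposition 1 shows that $P$ is $1+t$ times the Poincaré series of $H^*(D)$. A basis of $H^*(D)$ is:

- $1$, in characteristic $0$;
- $w^{pj}$ for $j\ge0$ and $w^{pj-1}y$ for $j\ge1$, in odd characteristic $p$;
- $w^{2j}$ for $j\ge0$, in characteristic $2$.

Since $|w|=2$ and $|y|=3$, these give the three stated series.

**Over $\mathbb Z$.** The cohomology of $D$ is $H^0(D)=\mathbb Z$ and $H^{2j+1}(D)=\mathbb Z/j$ for $j\ge1$, with all other groups zero. By Proposition 1,
$$H^m(C^\vee)\oplus H^{m-1}(C^\vee)\cong H^m(D)\oplus H^{m-1}(D)^2\oplus H^{m-2}(D).$$
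Induction on $m$, using cancellation for finitely generated abelian groups, gives $H^m(C^\vee)\cong H^m(D)\oplus H^{m-1}(D)$.

The universal coefficient theorem for the free complex $C$ moves torsion down by one degree. Therefore $H_0\cong H_1\cong\mathbb Z$ and $H_{2j}\cong H_{2j+1}\cong\mathbb Z/j$ for $j\ge1$. ∎
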